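\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{framed}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{invariant}[lemma]{Invariant}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Wind}{W_{\mathrm{ind}}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\place}{\textnormal{\texttt{place-tokens}}}
\newcommand{\relieve}{\textnormal{\texttt{relieve}}}
\newcommand{\elect}{\textnormal{\texttt{elect}}}
\newcommand{\poolupdate}{\textnormal{\texttt{update-pool}}}

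\title{An Exact $f$-Approximation for Dynamic Set Cover:\\ Hypergraph Maximal Matching in Near-Optimal Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study fully dynamic set cover, where elements arrive and depart, every element lies in at most $f$ sets, and at most $n$ elements are present at a time. We maintain an $f$-approximate cover in $O(f\log\log n)$ expected amortized update time against an oblivious adversary. The ratio $f$ cannot be improved under the unique games conjecture, and the update time is within a factor $O(\log\log n)$ of the time needed to read an update.

\medskip

The best earlier update time for ratio exactly $f$ was $O(f^2)$, due to Assadi and Solomon [ESA'21]. A near-linear dependence on $f$ was known for ratio $(1+\eps)f$, where the record is the $O_\eps(f\log^* f)$ bound of Bukov, Solomon and Zhang [SODA'25].

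\medskip

Our result follows from an algorithm that maintains a \emph{maximal} matching in a dynamic hypergraph of rank $r$ with at most $n$ hyperedges in $O(r\log\log n)$ expected amortized update time. The algorithm has no leveling scheme. It rebuilds a part of the matching whenever that part alone blocks too many hyperedges, and it finds such parts by looking only at a small random sample.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\clearpage

\section{Introduction}\label{sec:intro}

An instance of set cover consists of a universe of $n$ elements and a family of sets, and asks for the fewest sets whose union is the universe. If each element lies in at most $f$ sets, an $f$-approximation can be found in $O(fn)$ time. For fixed $f$, no polynomial-time algorithm achieves ratio $f-\eps$ under the unique games conjecture~\cite{KR08}.

In the fully dynamic problem, elements are inserted and deleted, and the cover must be repaired after each update. The static bounds suggest the target: ratio $f$ and update time $O(f)$, which is the time it takes to list the sets containing a new element. Earlier work approaches this target from two directions.
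\begin{itemize}
\item \emph{Ratio $(1+\eps)f$.} Following Abboud et al.~\cite{AAG19}, update times $O(f\log n/\eps^2)$ and $O(f^2/\eps^3)$ were obtained in~\cite{BHN19} and~\cite{BHNW21}. Bukov, Solomon and Zhang~\cite{BSZ25} reached $O(f\log^* f/\eps^2+f/\eps^3)$ in expectation and $O(f\log f/\eps+f/\eps^3)$ deterministically. The algorithms of \cite{BHN19,BHNW21,BSZ25} tolerate adaptive adversaries and extend to weighted sets.
\item \emph{Ratio exactly $f$.} Assadi and Solomon~\cite{AS21} gave update time $O(f^2)$ against an oblivious adversary. The later algorithms of Ghaffari and Trygub~\cite{GT24} and of Blelloch and Brady~\cite{BB25} process batches in parallel, with $\mathrm{poly}(f,\log n)$ and $O(f^3)$ work per update, respectively.\footnote{Blelloch and Brady express reservations about the $O(f^2)$ algorithm of~\cite{AS21}, a paper that also contains an $O(f^3)$ algorithm. Our proofs rely on neither of the two.}
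\end{itemize}
To our knowledge, every known algorithm with ratio $f$ has update time at least quadratic in $f$.

\paragraph{Our Result.} We show that the exact ratio is compatible with a linear dependence on $f$.

\begin{theorem*}[\textbf{Informal}]
An $f$-approximate set cover can be maintained under element insertions and deletions in $O(f\log\log n)$ expected amortized update time against an oblivious adversary.
\end{theorem*}

Here $n$ bounds the number of elements present at any one time. The approximation guarantee always holds; only the running time is random. The time bound also holds with high probability over sequences of $\Omega(n\log n)$ updates.

The theorem improves on $O(f^2)$ for all $f=\omega(\log\log n)$, and together with~\cite{AS21} it gives update time $O(f\cdot\min\{f,\log\log n\})$. At $f=\Theta(\log n)$, where ratio $f$ meets the ratio of the greedy algorithm, the update time drops from $O(\log^2 n)$ to $O(\log n\log\log n)$. Whenever $f\ge(\log n)^{\Omega(1)}$ our bound is $O(f\log f)$.

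\paragraph{Maximal Hypergraph Matching.} As in~\cite{AS21}, the cover is read off a maximal matching in a hypergraph of rank $r=f$, and our main theorem (Theorem~\ref{thm:matching}) maintains such a matching in $O(r\log\log n)$ update time. For graphs, this problem was solved in logarithmic time by Baswana, Gupta and Sen~\cite{BGS11} and in constant time by Solomon~\cite{Sol16}. The algorithms with ratio $(1+\eps)f$ do not apply to it, as they postpone repairs until the error has accumulated.

\paragraph{What remains open.} We do not reach the optimal bound $O(f)$. Unlike the bound of~\cite{AS21}, ours depends on $n$, and it gives no improvement when $f=O(\log\log n)$. Our algorithm is also centralized, and we make no claim about distributed networks.

\paragraph{Recent related work.} Part of our algorithm resembles the maintenance of a low out-degree orientation~\cite{BF99}. For that problem, doubly logarithmic amortized bounds were recently proved by Hiken and Wein~\cite{HW26} and Dhulipala~\cite{Dhu26}, and iterated logarithmic ones by Domingues et al.~\cite{DENS26}, while Dhulipala and Gowda~\cite{DG26} showed that constant recourse is impossible. Like \cite{HW26,Dhu26}, we use a dyadic decomposition of time in the analysis. We cannot use their results, however. In our setting an item may be assigned to any of up to $r$ places, these places change over time, and sparsity is something the algorithm has to enforce.

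\subsection{Technical overview}

Our unit of cost is a \emph{scan}, which reads the vertices of one hyperedge in $O(r)$ time. We want $O(\log\log n)$ scans per update.

\paragraph{Where the second factor of $r$ comes from.} The algorithms of~\cite{BGS11,Sol16,AS21} choose each matched edge at random from a sample space. If this space has size $s$, the adversary deletes about $s/2$ of its edges before hitting the matched one, which pays for $O(s)$ scans. But a matched hyperedge can block about $s$ further hyperedges at \emph{each} of its $r$ vertices before any single vertex offers a larger sample space. All of these must be scanned when it disappears.

\paragraph{Rebuilding dense parts.} We call a matched hyperedge with a sample space a \emph{leader}, and give it a weight that pays for this space. The other hyperedges that it blocks are \emph{clients}. Suppose that many clients are blocked only by a set $A$ of leaders, where ``many'' means a large constant times the weight of $A$. Then it is profitable to evict all of $A$ and run the random greedy algorithm on the freed hyperedges, which moves them into new sample spaces. Two ideas here come from Blelloch and Brady~\cite{BB25}: forming sample spaces by random greedy, and charging evictions to new sample spaces in aggregate. We apply them to arbitrary sets $A$. If no profitable set exists, then by Hall's theorem the clients can be assigned to leaders that block them, with each leader receiving a number at most proportional to its weight.

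\paragraph{Sparsity at all times implies few scans.} Our clients do not follow this assignment. A client just waits until all the leaders it saw in its last scan are gone, and then scans again. We prove that the mere existence of a balanced assignment at every time bounds the number of these scans. Each leader receives $O(\log\log n)$ \emph{marked times}, determined by its lifetime alone. A client that scans $m$ times passes about $m$ moments at which \emph{every} leader blocking it is marked. At such a moment it occupies a slot of a marked leader, and these slots are few.

\paragraph{Finding dense parts on a sample.} Maintaining the assignment takes $O(\log^2 n)$ scans per client, so we maintain it for only a $1/\log^2 n$ fraction of the clients. The sample influences the matching, so it is not obviously representative. We therefore make every leader weigh at least $\log^5 n$. The entire evolution of the leaders then has a short description, and a union bound over descriptions applies.

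\paragraph{The pool.} Heavy leaders cannot block everything. The hyperedges they miss form a \emph{pool} of polylogarithmic average degree, on which we maintain the random greedy matching in the manner of~\cite{CHK16,BDH19,CZ19}. We show that an update of degree $d$ costs $O(\log d)$ scans there, which is again $O(\log\log n)$ on average.

\paragraph{Bounding the traffic through the pool.} The remaining danger is that short-lived leaders take the same long-lived hyperedges out of the pool again and again. To prevent this, a hyperedge gets a small chance of becoming a leader whenever it is about to enter the pool. If it succeeds, it blocks all its shorter-lived neighbors. The chance is roughly proportional to $1/\sqrt i$ on the $i$-th attempt. Thus repeated attempts create few leaders, while their cumulative blocking effect keeps growing. Such leaders can be evicted, in a way that depends on all earlier random choices, and handling this dependence is the main part of the probabilistic analysis (Section~\ref{sec:prob}).

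\section{Preliminaries}\label{sec:prelim}

\paragraph{Hypergraph Notation.} We consider a hypergraph $G=(V,E)$ whose hyperedges have at most $r$ vertices each, and $n\ge4$ is an upper bound on $|E|$. Two hyperedges \emph{meet} if they share a vertex, and distinct hyperedges that meet are \emph{neighbors}. A \emph{matching} is a set of hyperedges containing no two neighbors. It is \emph{maximal} if every hyperedge meets one of its hyperedges. A hyperedge that is deleted and inserted again counts as a new one.

\paragraph{Hypergraph Formulation of Set Cover.} Take a vertex for every set, and for every element a hyperedge consisting of the sets that contain it. The rank is at most $f$, and set covers are exactly the vertex sets that hit all hyperedges. The vertices of a maximal matching $M$ hit all hyperedges, and every cover has at least $|M|$ vertices. This gives the following standard fact.

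\begin{fact}\label{fact:cover}
The vertices of a maximal matching form an $f$-approximate set cover.
\end{fact}

\paragraph{Model.} The update sequence is fixed in advance and is revealed one update at a time. We use a word RAM with random words of $\omega=\Omega(\log(n+|V|))$ bits. The only external result we need is the following dictionary of P\u{a}tra\c{s}cu and Thorup.

\begin{fact}[\cite{PT14}]\label{fact:pt}
A set of $s$ integers of $O(\omega)$ bits can be maintained under insertions, deletions, and predecessor and successor queries in $O(1+\log s/\log\omega)$ time per operation.
\end{fact}

\section{An $O(r\log\log n)$-Update Time Algorithm}\label{sec:alg}

We describe the algorithm for one \emph{phase}: a sequence of at most $N$ updates that starts from the empty hypergraph, where $N\ge4$ is known. The updates occur at \emph{steps} $0,1,\ldots$. Section~\ref{sec:runtime} reduces the general case to phases with $N=O(n)$.

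Let $\lambda$ be the smallest power of two that is at least $\max\{\log_2N,\lambda_0\}$, where $\lambda_0$ is a sufficiently large constant, and set
\begin{equation}\label{eq:par}
\delta:=\lambda^{-7},\qquad q:=\lambda^{-2},\qquad h:=1000\lambda,\qquad K_c:=\max\{\lambda^2/4^c,\,1\}\quad(c=0,1,2,\ldots).
\end{equation}
Note that $1/\delta$ and all $K_c$ are integers.

\subsection{Leaders, Members, Clients and the Pool}

\begin{invariant}\label{inv:roles}
Between updates, every hyperedge has exactly one of the following roles.
\begin{enumerate}[label=(\roman*)]
\item The \textbf{leaders} form a matching $H$.
\item A \textbf{member} belongs to the set $\DD(e)$ of one leader $e$, and meets $e$.
\item A \textbf{client} meets at least one leader.
\item The remaining hyperedges form the \textbf{pool} $U$, and meet no leader.
\end{enumerate}
\end{invariant}

We also keep a maximal matching $M_U$ of the pool and output $H\cup M_U$. By the invariant, this is a maximal matching of $G$. Members are ignored for as long as their leader lasts, like the temporarily deleted hyperedges of~\cite{AS21}. During an update a hyperedge may be without a role, in which case we call it \emph{loose}.

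We use the terminology of~\cite{BGS11,Sol16} for the lifetime of a leader.

\begin{definition}[\textbf{Epoch}]
An epoch starts when a hyperedge is elected leader and lasts while it remains in $H$. It is \emph{natural} if it ends with the deletion of the hyperedge, and \emph{induced} if it ends because the algorithm \emph{evicts} the hyperedge from $H$.
\end{definition}

We identify a leader with its epoch, so a hyperedge that is elected again is a new leader. At its election a leader $e$ receives a \emph{weight} $w(e)\ge\lambda^5$, which never changes. Its \emph{width} is $k(e):=\lceil w(e)/\lambda^3\rceil$, so that
\begin{equation}\label{eq:width}
1000\,q\,w(e)\ \le\ h\,k(e)\ \le\ 2000\,q\,w(e).
\end{equation}
For a set $A$ of leaders, $k(A)$ is the sum of their widths.

\subsection{Scans, Spells and Tokens}

To \emph{scan} a hyperedge $g$ is to find all leaders that meet it. If there is one, the scan is \emph{successful}: $g$ becomes or remains a client and stores these leaders as its \emph{list}. It is not scanned again until it is \emph{exhausted}, meaning that all epochs on its list have ended. An unsuccessful scan is called an \emph{entry} of $g$. The $i$-th entry of $g$ has \emph{class} $\lfloor\log_{16}i\rfloor$.

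The time that a hyperedge spends as a client is divided into \emph{spells}. A spell starts with the successful scan of a loose hyperedge. If a client has a successful scan when its current spell already contains $\lambda$ successful scans, then this scan ends the spell and is the first scan of a new one. A spell also ends when its client is deleted or has an entry.

Each spell is \emph{sampled} at its start, independently with probability $q$. A sampled spell owns a \emph{token}, which is destroyed when the spell ends. A token is either \emph{pending} or placed on a leader that meets its client; this leader need not be on the client's list. New tokens are pending. We write $\load(e)$ for the number of tokens on a leader $e$. Moving tokens never changes any list, and does not count as a scan.

\subsection{Data Structures}

Every vertex stores the leader containing it, if any, and a linked list of the pool hyperedges containing it. Hence a scan takes $O(r)$ time. Every leader stores its members and its tokens. Every client is registered with the first leader on its list whose epoch has not ended. When that epoch ends, the client moves down its list, and it is declared exhausted on reaching the end. This takes $O(r)$ time in total per successful scan. The structures for $M_U$ are described in Section~\ref{sec:pool}.

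\subsection{The Update Algorithm}\label{sec:update}

Whenever the epoch of a leader $e$ ends, its members become loose, its tokens become pending, and the clients registered with it move down their lists. If $e$ was evicted, it becomes loose as well. Every update is handled by running the following five stages once.

\begin{enumerate}[label=\textbf{Stage \arabic*.},leftmargin=*]
\item An inserted hyperedge becomes loose. A deleted hyperedge is removed from its role; if it was a leader, its epoch ends.
\item Run \place, which may evict leaders.
\item Scan all loose hyperedges and all exhausted clients. Let $F$ be the set of those whose scan is unsuccessful.
\item Run $\elect(F)$, which turns each hyperedge of $F$ into a leader, a member or a pool hyperedge.
\item Bring $M_U$ up to date.
\end{enumerate}
Tokens created in Stage 3 stay pending until the next update.

\subsubsection{Stage 2: placing tokens and evicting leaders}

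\begin{framed}
\noindent\textbf{Procedure \place.} While there is a pending token, do the following. If its client meets no leader, discard the token. Otherwise put it on any leader $e$ that meets its client, and call $\relieve(e)$ repeatedly for as long as $e$ is a leader with $\load(e)>2h\,k(e)$.
\end{framed}

\begin{framed}
\noindent\textbf{Procedure $\relieve(e)$.} Set $A:=\{e\}$ and $\theta:=2h$, and repeat the following \emph{pass}.
\begin{enumerate}
\item For each $e'\in A$, go through the tokens on $e'$, stopping once $k(e')$ of them have moved. If the client of the current token meets a leader $e''$ with $\load(e'')<(\theta-2)k(e'')$, move the token to $e''$.
\item If at least $k(A)/2$ tokens moved in this pass, return.
\item Let $A_0$ be the set of $e'\in A$ that lost fewer than $k(e')$ tokens in this pass. Let $A'$ consist of $A$ and all leaders that meet a client whose token is on $A_0$.
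\item If $k(A')\le2k(A)$, evict all leaders of $A'$ and return. Otherwise set $A:=A'$ and $\theta:=\theta-2$.
\end{enumerate}
\end{framed}

\begin{claim}\label{clm:tokens}
Over a phase, Stage 2 has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Apart from the work of ending epochs, it takes $O(rh^2)$ amortized time each time a token becomes pending.
\item When it finishes, no token is pending and every leader $e$ has $\load(e)\le2h\,k(e)$. The client of every discarded token has an entry in the same step.
\item Each eviction of a set $A'$ causes at least $h\,k(A')/4$ tokens to be discarded, and these tokens are distinct for distinct evictions.
\end{enumerate}
\end{claim}

\begin{proof}
We first show that at the start of each pass, $\load(e')\ge\theta k(e')$ for all $e'\in A$. This holds for the first pass. During a pass the loads in $A$ stay at least $(\theta-1)k(e')$, so tokens move only to leaders outside $A$, whose loads do not decrease. Every token left on $A_0$ was examined and could not move. Hence every $e''\in A'$ has load at least $(\theta-2)k(e'')$, as the next pass requires.

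The weights of the current leaders sum to at most $N+N/\delta\le2^{2\lambda}$; see~\eqref{eq:weight} below. Since $k(A)$ more than doubles from one pass to the next, we always have $\theta\ge2h-4\lambda>h$. If a pass reaches line 3, then $k(A\setminus A_0)<k(A)/2$, so $A_0$ holds at least $h\,k(A)/2$ tokens. If $A'$ is then evicted, the clients of these tokens meet no leader any more. No leader is elected before Stage 4, so all these tokens are discarded without being placed again. This proves (iii). It also shows that the client of a discarded token is exhausted and that its scan in Stage 3 is unsuccessful.

For (i), consider the potential
\[
\Phi:=\sum_{e\in H}\ \sum_{j=1}^{\load(e)}\lceil j/k(e)\rceil .
\]
A move never brings a load above $2h\,k(\cdot)$. So only the leader that just received a pending token can exceed this bound, and only by one. Placing a pending token thus raises $\Phi$ by at most $2h+1$. A move replaces a term that is at least $\theta$ by a term that is at most $\theta-2$. If $A$ is the set in the last pass of a call to \relieve, then the call takes $O(rh\,k(A))$ time, and it lowers $\Phi$ by at least $k(A)$ whether it returns in line 2 or in line 4. Nothing else increases $\Phi$. This proves termination and (i), and the rest of (ii) follows from the loop conditions.
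\end{proof}

\subsubsection{Stage 4: electing leaders}

\begin{framed}
\noindent\textbf{Procedure $\elect(F)$.} Repeat the following \emph{round} until $F$ is empty.
\begin{enumerate}
\item Go through $F$ in a fresh uniformly random order. Each $e$ that is still in $F$ at its turn flips a coin that shows heads with probability $\delta$. On heads, $e$ leaves $F$ and is \emph{elected} leader. It \emph{absorbs} all its neighbors in $F\cup U$: they leave $F\cup U$ and form $\DD(e)$. If the current entry of $e$ has class $c$, set
\begin{equation}\label{eq:weight}
w(e):=|\DD(e)|+1+\frac1{\delta K_c}.
\end{equation}
\item Move to $U$ every hyperedge of $F$ that has flipped $K_c$ coins in its current entry, where $c$ is the class of that entry.
\end{enumerate}
\end{framed}

Throughout the procedure, no hyperedge of $F\cup U$ meets a leader. Hence Invariant~\ref{inv:roles} holds at the end. Also $w(e)\ge1/(\delta\lambda^2)=\lambda^5$, as promised.

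\begin{claim}\label{clm:elect}
The outcome of \elect\ can be generated in $O(r)$ expected amortized time per entry.
\end{claim}

\begin{proof}
For each $e\in F$ we draw the position of the first heads among its $K_c$ coins, if there is one. To do so, pick $j$ uniformly from $\{1,\ldots,1/\delta\}$, and accept it if $j\le K_c$ and $j-1$ auxiliary coins all show tails. Each $j\le K_c$ is accepted with probability $\delta(1-\delta)^{j-1}$, and the expected time is $O(1+\delta K_c^2)=O(1)$. Sort the hyperedges with an accepted position by that position, breaking ties at random. This takes $O(\delta K_c\lambda)=O(1)$ expected time per entry. Go through them in order, electing those not yet absorbed, and put the rest of $F$ in the pool. To find neighbors, we add $F$ to the vertex lists of the pool at the start. Each entry is added to these lists once and removed at most once.
\end{proof}

The analysis always refers to the description by rounds.

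\subsubsection{Stage 5: the matching of the pool}\label{sec:pool}

At the start of the phase we draw a uniformly random permutation of $\{1,\ldots,N\}$, and use it to give the hyperedges distinct \emph{ranks} $\pi(g)$ as they arrive. Stages 1--4 never look at the ranks. The matching $M_U$ is the one obtained by processing $U$ greedily in order of increasing rank.

Following~\cite{BDH19}, let $\kappa(g)$ be the least rank of a hyperedge of $M_U$ that meets $g$. Thus $\kappa(g)\le\pi(g)$, with equality exactly when $g\in M_U$. Every vertex stores the hyperedge of $M_U$ containing it, and a dictionary of the pool hyperedges containing it, ordered by $(\kappa,\pi)$. We also use a queue ordered by $\pi$. The dictionaries and the queue are implemented by Fact~\ref{fact:pt}.

Stage 5 first deletes from this structure the hyperedges that left the pool, and then inserts the new ones that are in the pool now. We call these operations \emph{pool updates}.

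\begin{framed}
\noindent\textbf{Procedure $\poolupdate(e)$.} To \emph{suspend} $g$ means to remove it from the dictionaries and add it to the queue; if $g\in M_U$, we also remove it from $M_U$ and suspend every hyperedge in the dictionaries whose stored value is $\kappa=\pi(g)$.

Suspend $e$, and drop it from the queue if it is being deleted. While the queue is not empty, extract its hyperedge $g$ of least rank and proceed as follows.
\begin{enumerate}
\item If $g$ meets no hyperedge of $M_U$ of smaller rank, suspend all neighbors of $g$ in the dictionaries that have $\kappa>\pi(g)$, and add $g$ to $M_U$.
\item Compute $\kappa(g)$ and return $g$ to the dictionaries.
\end{enumerate}
\end{framed}

\begin{claim}\label{clm:pool}
The procedure restores the greedy matching. It performs $O(r(a+1))$ dictionary operations and $O(a+1)$ queue operations, where $a$ is the number of hyperedges other than $e$ whose value $\kappa$ changes. The queue has size at most $a+1$.
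\end{claim}

\begin{proof}
After each iteration $M_U$ is a matching, and every $g$ in the dictionaries stores the least rank of a hyperedge of $M_U$ meeting it, which is at most $\pi(g)$. When the queue is empty, this property characterizes the greedy matching. Everything suspended while processing $g$ has rank above $\pi(g)$. So the extracted ranks increase, each hyperedge is suspended at most once, and a hyperedge added to $M_U$ stays there.

A hyperedge other than $e$ is suspended for one of two reasons. Either a neighbor of rank below its old $\kappa$ joins $M_U$, or the hyperedge defining its old $\kappa$ leaves $M_U$ for good. In both cases its $\kappa$ changes. Each suspension and each extraction needs $O(r)$ dictionary operations.
\end{proof}

\section{The Analysis of the Algorithm}\label{sec:analysis}

This section bounds the running time using four probabilistic lemmas, namely Lemmas~\ref{lem:sample}, \ref{lem:fresh}, \ref{lem:block} and~\ref{lem:pool}. They are proved in Section~\ref{sec:prob}.

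\subsection{Computation Costs and the Sample}

We use the following totals over a phase. All are bounded by a polynomial in $N$, since a hyperedge is scanned at most once per step.
\begin{itemize}
\item $L$ is the number of times a hyperedge becomes loose, and $X$ is the number of entries.
\item $P$ is the number of successful scans, and $Y$ is the number of spells. The same counts restricted to sampled spells are $\hat P$ and $\hat Y$.
\item $W$ is the total weight of all epochs, and $\Wind$ is the total weight of the induced ones.
\end{itemize}
A hyperedge becomes loose before its first entry and between any two of its entries. A spell starts either from a loose hyperedge or after a spell with $\lambda$ successful scans. Each entry leads to at most one absorption or election. Finally, an entry of class $c$ leads to an election with probability at most $\delta K_c$, so it contributes at most $1$ in expectation to the last terms in~\eqref{eq:weight}. Therefore
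\begin{equation}\label{eq:basic}
X\le L,\qquad Y\le L+P/\lambda,\qquad \Ex\hat Y=q\,\Ex Y,\qquad \Ex W\le2\,\Ex X.
\end{equation}

\begin{claim}\label{clm:cost}
Stages 1--4 take expected time $O(r)\cdot\Ex[N+X+P+W]$ over a phase.
\end{claim}

\begin{proof}
Scans, lists and elections cost $O(r)$ per entry or successful scan, by Claim~\ref{clm:elect}. The remaining work for ending an epoch $e$ is $O(r+w(e))$. A token becomes pending when it is created or when the epoch holding it ends. By~\eqref{eq:width} this happens $O(\hat Y+qW)$ times. Now apply Claim~\ref{clm:tokens}(i), with $h^2q=O(1)$ and $\Ex\hat Y=q\,\Ex Y\le q\,\Ex P$.
\end{proof}

The next lemma says that the sampled spells are representative, even though they steer the algorithm.

\begin{lemma}\label{lem:sample}
Give every spell a value in $[0,1]$ that is a fixed function of its number of successful scans and of whether it ends with an entry. Let $S$ be the total value of all spells and $\hat S$ that of the sampled spells. Then
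\[
\tfrac q2\,\Ex S-\rho\ \le\ \Ex\hat S\ \le\ 2q\,\Ex S+\rho,\qquad\text{where }\rho=O(1+\Ex W/\lambda^4).
\]
\end{lemma}

\subsection{Natural and Induced Epochs}

We now bound $L$, $X$ and $W$. First, induced epochs carry only a small part of the weight.

\begin{claim}\label{clm:induced}
$\Ex\Wind\le\Ex X/100+O(N)$.
\end{claim}

\begin{proof}
By Claim~\ref{clm:tokens} and~\eqref{eq:width}, at least $250\,q\Wind$ sampled spells end with an entry. At most $X$ spells in total end with an entry. Lemma~\ref{lem:sample} gives $250\,q\,\Ex\Wind\le2q\,\Ex X+\rho$. By~\eqref{eq:basic}, $\Ex\Wind\le\Ex X/125+O(\lambda^2+\Ex X/\lambda^2)$, which suffices because $\lambda\ge\lambda_0$.
\end{proof}

For natural epochs, we say that $g$ \emph{outlives} $e$ if $g$ is deleted after $e$. Hyperedges that survive the phase are regarded as deleted afterwards, in some fixed order. As the adversary is oblivious, this is a fixed total order. The absorption of $g$ by $e$ is \emph{bad} if $g$ outlives $e$, and \emph{good} otherwise. Let $B_F$ and $B_U$ count the bad absorptions in which $g$ is taken from $F$ and from $U$, respectively. A member that becomes loose at the end of a natural epoch outlives its leader. An induced epoch $e$ leaves at most $w(e)$ hyperedges loose. Hence
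\begin{equation}\label{eq:loose}
L\le N+B_F+B_U+\Wind .
\end{equation}

\begin{lemma}\label{lem:fresh}
$\Ex B_F\le N+\Ex\Wind$.
\end{lemma}

\begin{lemma}\label{lem:block}
$\Ex B_U\le16\,\Ex\Wind+\Ex X/4+O(N)$.
\end{lemma}

Substituting these two lemmas and Claim~\ref{clm:induced} in~\eqref{eq:loose} gives
\[
\Ex X\le\Ex L\le O(N)+18\,\Ex\Wind+\Ex X/4\le O(N)+0.43\,\Ex X.
\]
Together with~\eqref{eq:basic}, we conclude that
\begin{equation}\label{eq:linear}
\Ex L,\ \Ex X,\ \Ex W=O(N).
\end{equation}

\subsection{Charging Scans to Epochs}\label{sec:marks}

It remains to bound $P$. We start with a deterministic lemma about intervals of integers.

An \emph{$x$-block} is a set $\{i2^x,\ldots,(i+1)2^x-1\}$ with integers $i,x\ge0$. Let $\first_x(t)$ and $\last_x(t)$ be the first and last elements of the $x$-block containing $t$. Let $\lev(s,t)$ be the least $x$ such that $s$ and $t$ lie in the same $x$-block. For $s<t<u$ we have
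\begin{equation}\label{eq:lev}
\lev(s,u)=\max\{\lev(s,t),\lev(t,u)\}\qquad\text{and}\qquad\lev(s,t)\ne\lev(t,u).
\end{equation}
The second statement holds because $t$ cannot lie in both halves of a block.

Put $\Lambda:=\log_2\lambda+1$. All intervals below are subintervals of $\{0,\ldots,2^\lambda-1\}$.

\begin{definition}[\textbf{Marks}]\label{def:marks}
Let $I=[b,d]$ be an interval, let $j\in\{1,\ldots,\Lambda\}$, and put $x:=\first_j(\lev(b,d))$. The pair $(j,t)$ is a \emph{mark} of $I$ if $t$ is one of the following:
\begin{itemize}
\item $b$, or $d$, or the element of $I$ divisible by the highest power of two;
\item $\first_{x-1}(d)$ or $\last_{x-1}(b)$, provided that $x\ge1$.
\end{itemize}
\end{definition}

An interval has at most $5\Lambda$ marks. Now fix times $s_1<\cdots<s_m$ in $\{0,\ldots,2^\lambda-1\}$. Call an interval \emph{thin} if it contains at most one of them. A \emph{checkpoint} of this sequence is a pair $(j,t)$, with $1\le j\le\Lambda$ and $s_1\le t\le s_m$, that is a mark of \emph{every} thin interval containing $t$.

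\begin{lemma}\label{lem:marks}
A sequence of $m$ times has at least $(m-2\Lambda-2)/4$ checkpoints.
\end{lemma}

\begin{proof}
Assume $m\ge3$. Let $a_i:=\lev(s_i,s_{i+1})\in\{1,\ldots,\lambda\}$. By~\eqref{eq:lev}, consecutive $a_i$ differ, so $\mu_i:=\lev(a_i,a_{i+1})\in\{1,\ldots,\Lambda\}$. For each $i$ with $2\le i\le m-2$ we exhibit checkpoints with times in $[s_i,s_{i+1}]$. We use that a thin interval $[b,d]$ containing such a time satisfies $s_{i-1}<b$ and $d<s_{i+2}$.

\emph{Case (a): a peak, $a_{i-1}<a_i>a_{i+1}$.} The times $s_{i-1},\ldots,s_{i+2}$ lie in one $a_i$-block. Let $t$ be the first element of its right half, so $s_i<t\le s_{i+1}$. A thin interval containing $t$ lies in this block and misses its first element. So $t$ is its element divisible by the highest power of two. This gives the $\Lambda$ checkpoints $(1,t),\ldots,(\Lambda,t)$.

\emph{Case (b): a descent, $a_{i-1}>a_i>a_{i+1}$.} Take any $j$ with $\mu_{i-1}\le j<\mu_i$, and let $x:=\first_j(a_i)$. The $j$-block of $a_i$ contains $a_{i-1}$ but not $a_{i+1}$, so
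\[
1\le a_{i+1}<x\le a_i<a_{i-1}<x+2^j .
\]
Let $t:=\first_{x-1}(s_{i+1})$. The $(x-1)$-block starting at $t$ contains $s_{i+1}$ and $s_{i+2}$ but not $s_i$, so $s_i<t\le s_{i+1}$. Let $[b,d]$ be a thin interval containing $t$. If $b=t$, then $(j,t)$ is one of its marks. If $b<t$, then
\[
x\le\lev(b,d)\le\lev(s_{i-1},s_{i+2})=a_{i-1},
\]
and so $\first_j(\lev(b,d))=x$. Since $t\le d<s_{i+2}$, we also have $\first_{x-1}(d)=t$, and again $(j,t)$ is a mark. This gives $\max\{\mu_i-\mu_{i-1},0\}$ checkpoints.

\emph{Case (c): an ascent, $a_{i-1}<a_i<a_{i+1}$.} The reflection $t\mapsto2^\lambda-1-t$ of time maps blocks to blocks and turns this case into the previous one, with the marks $d$ and $\last_{x-1}(b)$ in place of $b$ and $\first_{x-1}(d)$. This gives $\max\{\mu_{i-1}-\mu_i,0\}$ checkpoints.

Suppose there are $p$ peaks. Then the $m-2$ pairs $(a_i,a_{i+1})$ split into at most $2p+2$ maximal monotone runs. Consider a decreasing run of $\ell$ pairs. Its $\ell$ values $\mu_i$ lie in $\{1,\ldots,\Lambda\}$, and consecutive ones differ by~\eqref{eq:lev}. If their increases sum to $u$, then their decreases sum to at most $u+\Lambda-1$, and hence $\ell\le2u+\Lambda$. Here $u$ is the number of checkpoints that Case (b) produces in the run. Increasing runs are symmetric. So if the three cases produce $z$ checkpoints in total, counted with repetition, then
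\[
m-2\le2(z-p\Lambda)+(2p+2)\Lambda=2z+2\Lambda .
\]
A time belongs to at most two of the ranges $[s_i,s_{i+1}]$, so at least $z/2$ of these checkpoints are distinct.
\end{proof}

\begin{lemma}\label{lem:scans}
$\Ex P=O(N\Lambda)$.
\end{lemma}

\begin{proof}
Let $H_t$ be the set of leaders during Stage 3 of step $t$. For an epoch $e$, the steps $t$ with $e\in H_t$ form an interval $I(e)$. It may be empty, in which case it has no marks.

Consider a sampled spell of a hyperedge $g$ with successful scans at steps $s_0<s_1<\cdots<s_m$. If $e$ meets $g$ and $s_i\in I(e)$, then $e$ is on the list made at step $s_i$, so it has ended before the next scan of $g$. Thus $I(e)$ is thin with respect to $s_1,\ldots,s_m$ for every epoch $e$ that meets $g$.

Let $(j,t)$ be a checkpoint of $s_1,\ldots,s_m$. The token of the spell was created before step $t$. It has not been discarded by Stage 3 of step $t$, since the spell has a successful scan at step $s_m\ge t$. By Claim~\ref{clm:tokens}(ii), at the start of that stage it lies on some $e\in H_t$ that meets $g$. Then $(j,t)$ is a mark of $I(e)$, and we charge the checkpoint to this mark. A mark $(j,t)$ of $I(e)$ is charged at most once for each token on $e$ at that moment, so at most $2h\,k(e)$ times. By Lemma~\ref{lem:marks} and~\eqref{eq:width},
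\[
\hat P\ \le\ (2\Lambda+3)\hat Y+4\cdot5\Lambda\sum_{\text{epochs }e}2h\,k(e)\ =\ O\bigl(\Lambda(\hat Y+qW)\bigr).
\]
Apply Lemma~\ref{lem:sample}, giving each spell its number of successful scans divided by $\lambda$ as its value. With~\eqref{eq:basic} and~\eqref{eq:linear} we get
\[
\Ex P\le\frac2q\bigl(\Ex\hat P+\lambda\rho\bigr)=O\bigl(\Lambda\,\Ex[Y+W]+\lambda^3\rho\bigr)\le O(N\Lambda)+O(\Lambda/\lambda)\cdot\Ex P .
\]
The last coefficient is at most $1/2$ because $\lambda\ge\lambda_0$.
\end{proof}

\subsection{Runtime Analysis}\label{sec:runtime}

The last ingredient is the cost of the pool.

\begin{lemma}\label{lem:pool}
Stage 5 takes expected time $O(r\Lambda\,(N+\Ex X))$ over a phase.
\end{lemma}

By Claim~\ref{clm:cost}, equation~\eqref{eq:linear}, and Lemmas~\ref{lem:scans} and~\ref{lem:pool}, a phase takes expected time $O(Nr\Lambda)=O(Nr\log\log N)$. This yields our main theorem.

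\begin{theorem}\label{thm:matching}
Fix a sequence of $t$ hyperedge insertions and deletions that starts from the empty hypergraph, keeps the rank at most $r$, and keeps the number of hyperedges at most $n$. There is a randomized algorithm that holds a maximal matching after every update and runs in expected total time $O(t\cdot r\log\log n)$. Moreover, for every $\eta\in(0,1)$, its total time is $O\bigl((t+n\log(1/\eta))\cdot r\log\log n\bigr)$ with probability at least $1-\eta$.
\end{theorem}

\begin{proof}
To start a phase, set $N:=\max\{2|E|,4\}$, clear the data structures, and insert the current hyperedges one by one. The phase then handles the next $N-|E|\ge N/2$ updates. The parameter $N$ at most doubles from one phase to the next. So the parameters $N_1,N_2,\ldots$ of the phases sum to $O(t)$, and each is at most $2n$. This proves the bound in expectation.

For the tail bound, give phase $i$ a time budget of twice our $O(N_ir\log\log N_i)$ bound on its expected time. If the budget runs out, discard the state and replay the updates of the phase with fresh randomness. By Markov's inequality each attempt succeeds with probability at least $1/2$, so the bound in expectation is preserved. The numbers $G_i$ of attempts are independent and satisfy $\Ex e^{G_i/2}=O(1)$. By Jensen's inequality, $\Ex\exp(N_iG_i/4n)\le\exp(O(N_i/n))$. Multiplying these bounds and applying Markov's inequality gives $\sum_iN_iG_i=O(t+n\log(1/\eta))$ with probability at least $1-\eta$.
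\end{proof}

By Fact~\ref{fact:cover}, we obtain the result stated in the introduction.

\begin{theorem}\label{thm:cover}
Fix a sequence of $t$ element insertions and deletions that starts from the empty universe, in which every element lies in at most $f$ sets and at most $n$ elements are present at a time. There is a randomized algorithm that holds an $f$-approximate set cover after every update and runs in expected total time $O(t\cdot f\log\log n)$. If $t=\Omega(n\log n)$, the same time bound holds with high probability.
\end{theorem}

\section{Details of the Probabilistic Analysis}\label{sec:prob}

\subsection{The sample: proof of Lemma~\ref{lem:sample}}

We use a description-length argument of the kind familiar from adaptive data analysis~\cite{DFH15}. Draw in advance independent bits $\sigma(g,i)$ of mean $q$, and sample the $i$-th spell of $g$ if $\sigma(g,i)=1$.

The \emph{history} of a run is the chronological list of its elections and evictions, each recorded by its type, step and hyperedge. There are at most $(2N^2)^\ell$ histories of length $\ell$. Given the fixed update sequence, the history determines all roles and lists after each of Stages 1--4. Indeed, Stages 1 and 3 change them deterministically, and Stage 2 changes them only through evictions. The order of the elections in Stage 4 determines who is absorbed by whom, and the rest of $F$ joins the pool. So a possible history $\gamma$ determines the value $y_\gamma(g,i)$ of every spell, where we use $0$ for a spell that does not occur. Put
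\[
S_\gamma:=\sum_{g,i}y_\gamma(g,i),\qquad\hat S_\gamma:=\sum_{g,i}y_\gamma(g,i)\,\sigma(g,i).
\]

For $y\in[0,1]$ and a bit $\sigma$ of mean $q$ we have $\Ex e^{y\sigma}\le e^{2qy}$ and $\Ex e^{-y\sigma}\le e^{-qy/2}$. Hence $\Ex\exp(\hat S_\gamma-2qS_\gamma)\le1$ for each fixed $\gamma$, and the sum over all possible histories
\[
Z:=\sum_\gamma(4N^2)^{-|\gamma|}\exp(\hat S_\gamma-2qS_\gamma)
\]
has $\Ex Z\le2$. Keeping only the term of the actual history $\gamma$ gives
\[
\hat S-2qS\le\ln Z+|\gamma|\ln(4N^2).
\]
Every epoch has weight at least $\lambda^5$, so $|\gamma|\le2W/\lambda^5$. Also $\ln(4N^2)=O(\lambda)$ and $\Ex\ln Z\le\ln2$. Taking expectations proves the upper bound on $\Ex\hat S$. The lower bound follows in the same way from $\Ex\exp(qS_\gamma/2-\hat S_\gamma)\le1$. \qed

\subsection{Absorptions from $F$: proof of Lemma~\ref{lem:fresh}}

This is a variant of the analysis of random greedy sample spaces in~\cite{BB25}. Condition on everything before some round of \elect, and let $e,g\in F$ be neighbors. We claim that the events ``$e$ absorbs $g$ in this round'' and ``$g$ absorbs $e$ in this round'' are equally likely.

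Draw a position and a coin for every hyperedge of $F$, and consider the map that exchanges the positions and coins of $e$ and $g$. It preserves probability. Suppose that $e$ absorbs $g$ at position $p$. If $g$ came earlier, it flipped tails, which has no effect until the end of the round. So after the exchange the same elections take place before position $p$, and then $g$ is elected and absorbs $e$. The map thus exchanges the two events, proving the claim.

Exactly one of these two absorptions is bad. Summing over rounds and pairs, $\Ex B_F$ equals the expected number of good absorptions from $F$. At most $\Wind$ absorptions belong to induced epochs. After any other good absorption, the absorbed hyperedge stays a member until it is deleted or the phase ends, and this happens at most once per hyperedge. \qed

\subsection{Absorptions from the pool: proof of Lemma~\ref{lem:block}}

Draw all coins in advance. For each hyperedge $g$ and each $i\le N$ we prepare $K_c$ coins for the $i$-th entry of $g$, where $c=\lfloor\log_{16}i\rfloor$. Such a coin $z$ has \emph{owner} $g$ and \emph{class} $c(z):=c$. We identify an election with the coin whose heads caused it. A \emph{blocker} of a coin $z$ is a neighbor of its owner that outlives the owner. The set of blockers of $z$ is not random.

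Fix a class $c$. For an election $z$, of any class, let $A(z)$ be the set of class-$c$ coins flipped by blockers of $z$ before $z$ is flipped. When $z$ is flipped, its owner meets no leader, and none of its blockers has been deleted. Therefore
\begin{equation}\label{eq:ghost}
\text{every coin of $A(z)$ that shows heads started an induced epoch.}
\end{equation}
Without evictions, $A(z)$ would consist of tails only, and we would expect it to have size $O(1/\delta)$. We show that this is roughly true outside an exceptional set $T$, for which the induced epochs pay.

Put $J(z):=3(c+c(z)+1)$ for every coin $z$. Start with $T=\emptyset$ and go through the elections in chronological order. If $|A(z)\setminus T|\ge10J(z)/\delta$, \emph{select} $z$ and add $A(z)$ to $T$. From now on $T$ is the final set, and $Q$ is the set of selected elections. By construction,
\begin{equation}\label{eq:select}
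\delta|T|\ge10\sum_{z\in Q}J(z),\qquad\text{and}\qquad|A(z)\setminus T|<\frac{10J(z)}{\delta}\ \text{ for every election }z.
\end{equation}
Let $W_c$ be the total weight of the induced epochs started by class-$c$ coins.

\begin{claim}\label{clm:exceptional}
$\Ex|T|/K_c\le8\,\Ex W_c+O\bigl(N(4/e^3)^c\bigr)$.
\end{claim}

\begin{proof}
Let $\chi$ be the number of heads in $T$. By~\eqref{eq:ghost} and~\eqref{eq:weight}, $\chi/(\delta K_c)\le W_c$. We need to show that $\chi$ is not much smaller than $\delta|T|$. As $T$ is chosen with hindsight, we compare it with a family of sets that are chosen without.

Fix an order on all coins. A \emph{quota} is a function $u$ from coins to nonnegative integers, and $|u|$ is the sum of its values. A quota defines the following assignment during the run. Just before a hyperedge $g$ flips a class-$c$ coin, that coin is assigned to the first $z$ such that $g$ is a blocker of $z$ and fewer than $u(z)/\delta$ coins have been assigned to $z$, if there is such a $z$. Let $R_u$ be the set of assigned coins, let $\chi_u$ be the number of heads among them, and put
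\[
M_u:=e^{\delta|R_u|/2}\,2^{-\chi_u}.
\]
Let $\mathcal E_u$ be the event that all coins $z$ with $u(z)>0$ show heads, whether or not they are ever flipped. Condition on $\mathcal E_u$ and follow the run. An assigned coin fixed by the conditioning multiplies $M_u$ by $e^{\delta/2}/2\le1$. Any other assigned coin is independent of the past, and multiplies $M_u$ by a factor of expectation $e^{\delta/2}(1-\delta/2)\le1$. Hence $\Ex[M_u\mid\mathcal E_u]\le1$. Define
\[
Z:=\sum_u\mathbf 1[\mathcal E_u]\cdot M_u\cdot e^{-|u|/4}\prod_{z:\,u(z)>0}e^{-J(z)} .
\]
Since $\sum_{i\ge1}e^{-i/4}\le4$, we have $\Ex Z\le\prod_z\bigl(1+4\delta e^{-J(z)}\bigr)$. There are at most $N\cdot16^{c'+1}\lambda^2$ coins of class $c'$, and $16<e^3$. So
\begin{equation}\label{eq:logZ}
\Ex\ln Z\le\ln\Ex Z\le4\delta\sum_ze^{-J(z)}=O\bigl(\delta N\lambda^2e^{-3c}\bigr).
\end{equation}

We now choose a quota for the actual run. Note that the coins assigned to $z$ depend only on the values of $u$ at $z$ and at earlier coins. They are the earliest $u(z)/\delta$ class-$c$ coins flipped by blockers of $z$ and not assigned to an earlier coin, or all such coins if there are fewer. Set $u(z):=0$ for $z\notin Q$. For the coins $z\in Q$, in the fixed order, set $u(z):=\lfloor\delta a_z\rfloor$, where $a_z$ is the number of coins of $A(z)$ not assigned to earlier coins.

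The set $A(z)$ is an initial segment in time of the class-$c$ coins flipped by blockers of $z$. So $z$ receives exactly $u(z)/\delta$ coins, all from $A(z)$, and fewer than $1/\delta$ coins of $A(z)$ stay unassigned. Consequently $R_u\subseteq T$ and $\delta|R_u|=|u|\ge\delta|T|-|Q|$. The event $\mathcal E_u$ holds, since $Q$ consists of elections. Keeping only this term of $Z$ and using~\eqref{eq:select},
\[
\ln Z\ \ge\ \frac{|u|}4-\chi-\sum_{z\in Q}J(z)\ \ge\ \frac{\delta|T|}4-\chi-\frac54\sum_{z\in Q}J(z)\ \ge\ \frac{\delta|T|}8-\chi .
\]
Thus $|T|/K_c\le8W_c+8\ln Z/(\delta K_c)$. The claim follows from~\eqref{eq:logZ} and $K_c\ge\lambda^2/4^c$.
\end{proof}

A \emph{visit} of class $c$ is a stay in the pool that follows an entry of class $c$. The $K_c$ coins flipped in that entry are the coins of the visit. Let $X_g$ be the number of entries of $g$, and let $N_c$ be the number of hyperedges with $X_g\ge16^c$.

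\begin{claim}\label{clm:visits}
The number of class-$c$ visits that end with a bad absorption is at most
\[
2\cdot8^cN_c+\frac{2|T|}{K_c}+\sum_{\textnormal{elections }z}\frac{10J(z)}{\delta\,2^c\lambda^2}.
\]
\end{claim}

\begin{proof}
Suppose that the $i$-th class-$c$ visit of $g$ ends with a bad absorption at election $z$. Then $g$ is a blocker of $z$, so $A(z)$ contains the coins of the first $i$ class-$c$ visits of $g$. There are three cases.

\emph{Case (a): $i<2\cdot8^c$.} There are at most $2\cdot8^cN_c$ such visits.

\emph{Case (b): all coins of the $\lceil i/2\rceil$-th class-$c$ visit of $g$ lie in $T$.} At most $|T|/K_c$ visits have all their coins in $T$, and each of them serves at most two values of $i$.

\emph{Case (c): neither holds.} The coins of $g$ in $T$ form an initial segment of the class-$c$ coins flipped by $g$, because this is true of each set $A(\cdot)$. So no coin of the visits $\lceil i/2\rceil+1,\ldots,i$ lies in $T$. Hence $g$ owns at least $\lfloor i/2\rfloor K_c\ge8^cK_c\ge2^c\lambda^2$ coins of $A(z)\setminus T$. By~\eqref{eq:select}, at most $10J(z)/(\delta2^c\lambda^2)$ hyperedges absorbed at $z$ fall in this case.
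\end{proof}

We now sum the three terms of Claim~\ref{clm:visits} over all classes $c$. The first terms sum to $O(\sum_gX_g^{3/4})$. By Claim~\ref{clm:exceptional}, the second terms sum to at most $16\,\Ex\Wind+O(N)$ in expectation.

The third terms sum to $O\bigl((c(z)+1)/(\delta\lambda^2)\bigr)$ for each election $z$. An entry of class $c'$ leads to an election with probability at most $\delta K_{c'}\le\delta\lambda^2(4^{-c'}+\lambda^{-2})$, and $c'+1\le\lambda$. So its expected contribution is $O\bigl((c'+1)4^{-c'}+1/\lambda\bigr)$. A hyperedge $g$ has fewer than $16^{c'+1}$ entries of class $c'$, and none unless $16^{c'}\le X_g$. Its entries therefore contribute $O(X_g^{3/4}+X_g/\lambda)$. Altogether,
\[
\Ex B_U\le16\,\Ex\Wind+O\Bigl(N+\frac{\Ex X}{\lambda}+\Ex\sum_gX_g^{3/4}\Bigr).
\]
Finally, $x^{3/4}\le\eps x+\eps^{-3}$ for all $x\ge0$ and $\eps>0$, and $\sum_gX_g=X$. Taking $\eps$ to be a small constant and using $\lambda\ge\lambda_0$ proves Lemma~\ref{lem:block}. \qed

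\subsection{The matching of the pool: proof of Lemma~\ref{lem:pool}}

A greedy matching is a greedy independent set in the graph that joins neighboring hyperedges. For a graph with randomly ranked vertices, define $\kappa(v)$ as before: it is the least rank of a vertex of the greedy independent set that equals or is adjacent to $v$. Behnezhad et al.~\cite{BDH19} showed that deleting a vertex changes, in expectation, a number of these values that is logarithmic in the size of the graph. We need a bound in terms of the degree.

\begin{lemma}\label{lem:greedy}
Let $v_0$ be a vertex of degree $d$ in a graph whose vertices are ranked uniformly at random. Let $a$ be the number of other vertices whose value $\kappa$ changes when $v_0$ is deleted. Then $\Ex a\le2\ln(1+d)$. If all degrees are at most $\Delta\ge1$, then also $\Pr[a>s\Delta]\le\exp(-\Omega(s/\Delta^6))$ for all $s\ge12\Delta^2$.
\end{lemma}

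\begin{proof}
Run the greedy algorithm with and without $v_0$ side by side. A vertex is \emph{alive} in a run until it or one of its neighbors is chosen there. Let $B$ be the set of vertices alive in both runs, and $D$ the set of those alive in exactly one. Initially $D=\{v_0\}$. In each step, the vertex $x$ of least rank in $B\cup D$ is chosen in the runs where it is alive. Given the past, $x$ is uniform in $B\cup D$. The value $\kappa$ of a vertex is the rank of the choice that kills it, so $a$ is the number of vertices that move from $B$ to $D$.

Write $\Gamma(v)$ for the set of neighbors of $v$ in $B$, let $d_v:=|\Gamma(v)|$, and put $\Psi:=\sum_{v\in D}\ln(1+d_v)$. We define an upper bound $\xi_x$ on the change in $\Psi$ when $x$ is chosen.
\begin{itemize}
\item If $x=v\in D$, the $d_v$ vertices $u\in\Gamma(v)$ move to $D$. Each keeps $b_{vu}:=|\Gamma(u)\setminus\Gamma(v)|$ neighbors in $B$, and no old term of $\Psi$ grows. Let $\xi_v:=\sum_{u\in\Gamma(v)}\ln(1+b_{vu})$.
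\item If $x\in B$, no vertex moves to $D$. Each $v\in D$ adjacent to $x$ dies, so its term $\ln(1+d_v)$ vanishes. For any other $v\in D$, the degree $d_v$ drops by $|\Gamma(x)\cap\Gamma(v)|$, so its term drops by at least $|\Gamma(x)\cap\Gamma(v)|/(1+d_v)$. Let $-\xi_x$ be the sum of these amounts.
\end{itemize}
For each $v\in D$, counting the edges between $\Gamma(v)$ and $B\setminus\Gamma(v)$ gives
\[
\sum_{x\in B\setminus\Gamma(v)}|\Gamma(x)\cap\Gamma(v)|=\sum_{u\in\Gamma(v)}b_{vu}.
\]
Using $\ln y\le y-1$, we obtain
\begin{equation}\label{eq:drift}
\sum_{x\in B\cup D}\xi_x=\sum_{v\in D}\sum_{u\in\Gamma(v)}\Bigl(\ln\frac{1+b_{vu}}{1+d_v}-\frac{b_{vu}}{1+d_v}\Bigr)\le-\sum_{v\in D}\frac{d_v^2}{1+d_v}\le-\frac12\sum_{v\in D}d_v .
\end{equation}
The number of vertices that move to $D$, summed over the choices of $x$, is $\sum_{v\in D}d_v$. So $\Psi$ plus half the number of vertices moved so far is a supermartingale. It starts at $\ln(1+d)$ and ends at $a/2$, which proves the first statement.

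For the second, call a choice $x$ \emph{active} if $\xi_x\ne0$ or it moves a vertex to $D$. There are at most $3\Delta\sum_{v\in D}d_v$ active choices. So by~\eqref{eq:drift}, an active step has conditional expectation $\Ex\xi_x\le-1/(6\Delta)$, and $|\xi_x|=O(\Delta^2)$ always. Since $\Psi\ge0$, the sum of $\xi_x$ over the steps taken never falls below $-\ln(1+d)\ge-\Delta$. By Azuma's inequality, more than $s$ active steps occur with probability $\exp(-\Omega(s/\Delta^6))$. Each of them moves at most $\Delta$ vertices.
\end{proof}

Next we bound the degrees in the pool. Fix an entry of a hyperedge $g$, and count the coins flipped by neighbors of $g$ from that entry until $g$ leaves $F\cup U$. The first heads among them makes $g$ a member. So this count has expectation at most $1/\delta$, and it exceeds $\lambda^9$ with probability at most $(1-\delta)^{\lambda^9}\le e^{-\lambda^2}$.

Suppose that two neighbors $g,g'$ are in the pool together, and $g'$ joined no earlier than $g$. Then the last coin of the visit of $g'$ is counted for the current entry of $g$. This has two consequences.
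\begin{enumerate}[label=(\roman*)]
\item The expected number of overlapping pairs of visits by neighbors is at most $\Ex X/\delta$.
\item With probability at least $1-N^2e^{-\lambda^2}$, no vertex ever lies in more than $\lambda^9+1$ pool hyperedges. To see this, consider the earliest of the pool hyperedges containing the vertex.
\end{enumerate}

The sequence of pool updates is independent of the ranks, so we may condition on it and apply Lemma~\ref{lem:greedy} to each update, viewing an insertion as a deletion in reverse. There are at most $2X$ pool updates. Let $d$ be the number of neighbors that the updated hyperedge has in the structure. Each pair in (i) contributes at most $2$ to the sum of these numbers, and no other pair contributes. Since $\ln(1+d)\le\ln(1/\delta)+\delta(1+d)$, the quantities $a+1$ of Claim~\ref{clm:pool} have expected sum
\[
O\bigl(\Ex X\cdot\ln(1/\delta)\bigr)=O(\Lambda\,\Ex X).
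\]

It remains to check that a pool update takes $O(r(a+1))$ time. In the event of (ii), each dictionary has size $\lambda^{O(1)}=\omega^{O(1)}$, so its operations take constant time by Fact~\ref{fact:pt}. A queue operation takes $O(\lambda)$ time, which is $O(r)$ if $r\ge\lambda$. If $r<\lambda$, then all degrees are at most $\lambda^{10}$. In that case Lemma~\ref{lem:greedy} with $s=\lambda^{62}$ shows that the queue has size $\lambda^{O(1)}$, and hence constant-time operations, except with probability $e^{-\Omega(\lambda^2)}$ per pool update.

The exceptional events have total probability $N^{O(1)}e^{-\Omega(\lambda^2)}$, and Stage 5 never takes more than $rN^{O(1)}$ time over a phase. So they add only $O(r)$ to the expectation. This proves Lemma~\ref{lem:pool}. \qed

\begin{thebibliography}{BHNW21}

\bibitem[AAG+19]{AAG19}
A.~Abboud, R.~Addanki, F.~Grandoni, D.~Panigrahi, and B.~Saha.
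Dynamic set cover: improved algorithms and lower bounds. In \emph{STOC}, 2019.

\bibitem[AS21]{AS21}
S.~Assadi and S.~Solomon.
Fully dynamic set cover via hypergraph maximal matching: An optimal approximation through a local approach. In \emph{ESA}, 2021. arXiv:2105.06889.

\bibitem[BB25]{BB25}
G.~E. Blelloch and A.~C. Brady.
Parallel batch-dynamic maximal matching with constant work per update. In \emph{SPAA}, 2025. arXiv:2503.09908.

\bibitem[BDH+19]{BDH19}
S.~Behnezhad, M.~Derakhshan, M.~Hajiaghayi, C.~Stein, and M.~Sudan.
Fully dynamic maximal independent set with polylogarithmic update time. In \emph{FOCS}, 2019.

\bibitem[BF99]{BF99}
G.~S. Brodal and R.~Fagerberg.
Dynamic representations of sparse graphs. In \emph{WADS}, 1999.

\bibitem[BGS11]{BGS11}
S.~Baswana, M.~Gupta, and S.~Sen.
Fully dynamic maximal matching in $O(\log n)$ update time. In \emph{FOCS}, 2011.

\bibitem[BHN19]{BHN19}
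S.~Bhattacharya, M.~Henzinger, and D.~Nanongkai.
A new deterministic algorithm for dynamic set cover. In \emph{FOCS}, 2019.

\bibitem[BHNW21]{BHNW21}
S.~Bhattacharya, M.~Henzinger, D.~Nanongkai, and X.~Wu.
Dynamic set cover: Improved amortized and worst-case update time. In \emph{SODA}, 2021.

\bibitem[BSZ25]{BSZ25}
A.~Bukov, S.~Solomon, and T.~Zhang.
Nearly optimal dynamic set cover: Breaking the quadratic-in-$f$ time barrier. In \emph{SODA}, 2025. arXiv:2308.00793.

\bibitem[CHK16]{CHK16}
K.~Censor-Hillel, E.~Haramaty, and Z.~Karnin.
Optimal dynamic distributed MIS. In \emph{PODC}, 2016.

\bibitem[CZ19]{CZ19}
S.~Chechik and T.~Zhang.
Fully dynamic maximal independent set in expected poly-log update time. In \emph{FOCS}, 2019.

\bibitem[DENS26]{DENS26}
G.~Marques Domingues, D.~Erman, M.~H. Nguyen, and S.~Solomon.
Dynamic edge orientation in iterated logarithmic time. arXiv:2612.13679, 2026.

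\bibitem[DFH+15]{DFH15}
C.~Dwork, V.~Feldman, M.~Hardt, T.~Pitassi, O.~Reingold, and A.~Roth.
Generalization in adaptive data analysis and holdout reuse. In \emph{NIPS}, 2015.

\bibitem[DG26]{DG26}
L.~Dhulipala and K.~N. Gowda.
Superconstant recourse lower bounds for dynamic edge orientation. arXiv:2612.27990, 2026.

\bibitem[Dhu26]{Dhu26}
L.~Dhulipala.
Dynamic graph orientation in $O(\log\log n)$ amortized time. arXiv:2612.09982, 2026.

\bibitem[GT24]{GT24}
M.~Ghaffari and A.~Trygub.
Parallel dynamic maximal matching. In \emph{SPAA}, 2024. arXiv:2409.15476.

\bibitem[HW26]{HW26}
S.~Hiken and N.~Wein.
Dynamic edge orientation on low-arboricity graphs: Breaking the $\log n$ barrier. arXiv:2611.10161, 2026.

\bibitem[KR08]{KR08}
S.~Khot and O.~Regev.
Vertex cover might be hard to approximate to within $2-\eps$. \emph{J. Comput. Syst. Sci.}, 74(3):335--349, 2008.

\bibitem[PT14]{PT14}
M.~P\u{a}tra\c{s}cu and M.~Thorup.
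Dynamic integer sets with optimal rank, select, and predecessor search. In \emph{FOCS}, 2014.

\bibitem[Sol16]{Sol16}
S.~Solomon.
Fully dynamic maximal matching in constant update time. In \emph{FOCS}, 2016.

\end{thebibliography}

\end{document}
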